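\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\II}{\mathbb I}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}

\title{Optimal variational estimates for multilinear paraproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all symmetric variation norm estimates for paraproducts of any number of Littlewood-Paley families or martingales, by identifying the optimal sequence space for the increments (Theorem~\ref{main}). In the bilinear Littlewood-Paley setting of Do, Muscalu and Thiele, the strong estimate at the critical variation exponent holds exactly when the first family is $\ell^r$ summable with $r<2$. We also obtain jump inequalities with the supremum over the jump size inside the norm, and the exact growth of the constants near the critical exponent. For L\'epingle's $\tau$-variation inequality this growth is $\sqrt{\log(1/(\tau-2))}$.
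\end{abstract}

\maketitle

\section{Introduction and Main Theorem}

Let $\D_i$ be the set of dyadic cubes of side length $2^{-i}$ in $\R^d$, and fix a band width $N>0$. We use the terminology of Do, Muscalu and Thiele \cite{DMT}, up to a shift of the index. A sequence $f=(f_i)_{i\in\Z}$ of bounded functions is a \emph{continuous Littlewood-Paley family} if $\widehat{f_i}$ is supported in $\{2^{i-N}<|\xi|<2^{i+N}\}$. It is a \emph{discrete} one if $f_i$ has mean zero on the cubes of $\D_i$ and is constant on those of $\D_{i+1}$. We write
$$\|f\|_{p,r}=\Big\|\Big(\sum_i|f_i|^r\Big)^{1/r}\Big\|_p\ .$$
Our data are $M\ge1$ sequences $f^1,\dots,f^M$, with exponents $p_m,r_m$, in one of two settings.
\begin{itemize}
\item[(LP)] Each $f^m$ is a continuous or a discrete Littlewood-Paley family, the types may be mixed, and $0<p_m<\infty$, $0<r_m\le2$.
\item[(Ma)] The $f^m$ are martingale difference sequences for one arbitrary filtration of a probability space, and $1\le p_m<\infty$, $1\le r_m\le 2$.
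\end{itemize}
Put $1/p=\sum_m1/p_m$ and $1/t=\sum_m1/r_m$. The paraproduct truncated to a finite interval $I$ of integers is
$$\Pi_I=\sum_{\substack{i_1<\dots<i_M\\ i_1,\dots,i_M\in I}}f^1_{i_1}\cdots f^M_{i_M}\ .$$
For a nonnegative functional $\Phi$ on finite sequences let
$$V_\Phi(x)=\sup\Phi\big(\Pi_{I_1}(x),\dots,\Pi_{I_n}(x)\big)\ ,$$
the supremum being over all finite collections of disjoint intervals. We ask for which $\Phi$, and with what constant,
\begin{equation}\label{goal}
\|V_\Phi\|_p\le C_\Phi\prod_{m=1}^M\|f^m\|_{p_m,r_m}\ .
\end{equation}
Let $\mathcal N_\lambda(x)$ be the largest number of disjoint intervals with $|\Pi_I(x)|>\lambda$. Our starting point is the following result.

\begin{theorem}[{\cite[Theorem 1.2]{DMT}}]\label{known}
In the setting (LP) let $d=1$, $M=2$, $1<p_m<\infty$ and $1\le r_m\le2$. Then \eqref{goal} holds for the $\ell^\tau$ norm if $\tau>t$, and also for $\tau=t$ if $\max(r_1,r_2)<2$. If $\max(r_1,r_2)=2$, then
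$$\sup_{\lambda>0}\|\lambda\mathcal N_\lambda^{1/t}\|_p\le C\|f^1\|_{p_1,r_1}\|f^2\|_{p_2,r_2}\ .$$
\end{theorem}

The case $M=1$ goes back to L\'epingle \cite{Lep}, Pisier and Xu \cite{PX} and Bourgain \cite{B89}; see also \cite{JSW}. For two general martingales with $r_1=r_2=2$, the variational estimate is due to Friz and Victoir \cite{FV} and Chevyrev and Friz \cite{CF} when $p_1=p_2$. Kova\v c and Zorin-Kranich \cite{KZ} proved it, together with the jump inequality, for all $p_1,p_2>1$. Friz and Zorin-Kranich \cite{FZ} reached $p_m=1$ and higher iterated integrals, for variation exponents strictly above the critical one. They also allow integrands that are not martingales, which we do not consider.

Our answer depends on the exponents only through $t$ and an integer $\kappa$. Let $\mu$ be the first index with $r_\mu<2$ in the setting (LP), and the first index with $1<r_\mu<2$ in the setting (Ma). If there is no such index let $\mu=M+1$. Set
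$$\kappa=\#\{m<\mu:\ r_m=2\}\ .$$
Thus for Littlewood-Paley families $\kappa$ is the length of the initial run of twos in $(r_1,\dots,r_M)$.

Given a finite sequence $y$, let $y_1^*\ge y_2^*\ge\dots$ be the decreasing rearrangement of $|y|$, continued by zeros. Put $z_j=2^{j/t}y^*_{2^j}$ for $j\ge0$, and rearrange once more to get $z_1^*\ge z_2^*\ge\dots$. Define
\begin{equation}\label{Lambda}
\Lambda(y)=\Big(\sum_{k\ge1}\Big(\frac{z_k^*}{L(k)^{\kappa}}\Big)^t\Big)^{1/t}\ ,\qquad L(k)=\sqrt{1+\log k}\ .
\end{equation}
For $\kappa=0$ this is comparable to the $\ell^t$ norm of $y$.

\begin{theorem}\label{main}
In either setting there is a constant $C$, depending only on $M,d,N$ and the exponents, with the following properties.
\begin{itemize}
\item[(i)] For all data,
$$\|V_\Lambda\|_p\le C\prod_m\|f^m\|_{p_m,r_m}\ .$$
\item[(ii)] For every finite sequence $y$ there are data with $\prod_m\|f^m\|_{p_m,r_m}\le C\Lambda(y)$ such that, at each point of a set of measure at least $1/4$, there are disjoint intervals $I_\nu$ with $|\Pi_{I_\nu}|\ge|y_\nu|$ for all $\nu$. In the setting (LP) the type of each family may be prescribed.
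\end{itemize}
Consequently, if $\Phi(y)$ is a nondecreasing Borel function of $y^*$ with $\Phi(0)=0$, then the best constant in \eqref{goal} is comparable to $\sup_{y\ne0}\Phi(y)/\Lambda(y)$, uniformly in $\Phi$.
\end{theorem}

In the setting (Ma) the best constant is taken over all filtrations. The theorem reduces each estimate \eqref{goal} to a computation with sequences. Here are four examples.

\begin{corollary}\label{cor}
In either setting the following hold.
\begin{itemize}
\item[(a)] Estimate \eqref{goal} holds for the $\ell^t$ norm if and only if $\kappa=0$. In the setting (LP) this means $r_1<2$.
\item[(b)] For $\tau>t$, the best constant in \eqref{goal} for the $\ell^\tau$ norm is comparable, uniformly in $\tau$, to
$$\Big(\log\Big(2+\frac1{\tau-t}\Big)\Big)^{\kappa/2}\ .$$
\item[(c)] Estimate \eqref{goal} holds for the Lorentz norms $\ell^{t,q}$ with $t<q\le\infty$. In particular
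$$\big\|\sup_{\lambda>0}\lambda\mathcal N_\lambda^{1/t}\big\|_p\le C\prod_m\|f^m\|_{p_m,r_m}\ .$$
\item[(d)] Estimate \eqref{goal} holds for $\Phi(y)=\inf\{\lambda>0:\sum_\nu\psi(|y_\nu|/\lambda)\le1\}$, where $\psi(u)=u^t(\log\log(e^e+1/u))^{-\kappa t/2}$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $\tau\ge t$ and $\epsilon=1/t-1/\tau$. By the rearrangement inequality,
$$\|y\|_\tau\le\Big(\sum_j(2^{-j\epsilon}z_j)^t\Big)^{1/t}\le\Lambda(y)\sup_{k\ge1}2^{-(k-1)\epsilon}L(k)^\kappa\ .$$
The sequence $y_\nu=\nu^{-1/t}$, $1\le\nu<2^k$, has $\Lambda(y)\le Ck^{1/t}L(k)^{-\kappa}$ and $\|y\|_\tau\ge2^{-k\epsilon}\|y\|_t\ge c2^{-k\epsilon}k^{1/t}$. So the last supremum is sharp up to a constant, which gives (a) and (b). For (c), note that $\|y\|_{\ell^{t,q}}$ is comparable to $\|z\|_{\ell^q}$ and that $z_k^*\le k^{-1/t}L(k)^\kappa\Lambda(y)$. For (d), let $\Lambda(y)\le1$. Then $y^*_{2^j}\le2^{-j/t}$, so $\sum_\nu\psi(|y_\nu|)\le C\sum_jz_j^tL(j+1)^{-\kappa t}\le C$. Now use $\psi(cu)\le c^t\psi(u)$ for $c\le1$.
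\end{proof}

Part (a) settles the strong type question in the endpoint cases of Theorem~\ref{known}, and the answer is not symmetric: the estimate holds for $r_1<2=r_2$ and fails whenever $r_1=2$. For $M=1$ and $r_1=2$, parts (b) and (d) confirm the growth rate and the Orlicz estimate suggested by Zorin-Kranich \cite[Section 1]{ZK}, whose own (weighted) bound grows like $(\tau-2)^{-1/2}$. The lower bound for that case is deduced in \cite{ZK} from work of Qian \cite{Q}. The function $\psi$ was found for Brownian motion by Taylor \cite{T}, and Friz and Oberhauser \cite{FO} treat it for Gaussian rough paths.

There is also a convolution form of these results. Take $f^m_i=2^{id}\phi(2^i\cdot)*F_m$, where $\phi$ is a Schwartz function with Fourier support in an annulus, and let all $r_m=2$. Then $\|f^m\|_{p_m,2}\le C\|F_m\|_{H^{p_m}}$, and Corollary~\ref{cor} applies with $t=2/M$ and $\kappa=M$ for all $0<p_m<\infty$. This contains the multilinear estimate with unequal exponents $p_m$ that was left open in the introduction of \cite{DMT}.

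The role of $\kappa$ can be explained as follows. A family with $r_m=2$ can imitate Brownian motion, and it gains an iterated logarithm on well chosen intervals. The family $f^\mu$ contributes at the critical scale only through individual large terms. These occur at stopping times, so the later families have no such choice of intervals. In a general filtration, but not in the dyadic one, a family with $r_m=1$ can imitate a linear drift. This is why $\mu$ is defined differently in the two settings.

Part (i) of Theorem~\ref{main} is proved in Sections \ref{prelim}--\ref{global}, without interpolation, and part (ii) in Section~\ref{converse}.

\section{Iterated sums and controls}\label{prelim}

By monotone convergence we may assume that all $f_i^m$ vanish for $i$ outside a finite interval $\II$, and we consider only subintervals of $\II$. We also assume that the norms of the data are finite. In the setting (LP), $\F_i$ is generated by $\D_i$. In both settings $\E_i$ is the conditional expectation onto $\F_i$, and $|E|$ is the measure of $E$.

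\subsection{Chen's identity}
A \emph{word} is a set $B$ of consecutive elements of $\{1,\dots,M\}$. Let $\Pi^B_I$ be the paraproduct of the sequences $f^m$, $m\in B$, with $\Pi^\emptyset_I=1$. If $I'$ is immediately followed by $I''$, then
\begin{equation}\label{chen}
\Pi^B_{I'\cup I''}=\sum\Pi^{B'}_{I'}\Pi^{B''}_{I''}\ ,
\end{equation}
summed over the splittings of $B$ into an initial word $B'$ and a final word $B''$. As in rough path theory \cite{L,FV} we measure all words at once by
$$X_J=X_J(f)=\max_{B\ne\emptyset}\ \max_{I\subset J}|\Pi^B_I|^{1/|B|}\ .$$
Let $\Pi^B_{<b}$ be the sum over all indices less than $b$, and let $P^B=\max_b|\Pi^B_{<b}|$.

\begin{lemma}\label{algebra}
\begin{itemize}
\item[(a)] $X_{J'\cup J''}\le X_{J'}+X_{J''}$ for adjacent intervals $J',J''$.
\item[(b)] Let $A\subset B$, and replace $f^m$ by an arbitrary sequence $e^m$ for $m\in A$. The resulting value of $|\Pi^B_J|$ is at most $X_J(f)^{|B|-|A|}\prod_{m\in A}\sum_{i\in J}|e^m_i|$.
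\item[(c)] If $\sum_{i\in J}|f^m_i-g^m_i|\le\epsilon$ for all $m$, then $|X_J(f)-X_J(g)|\le\epsilon$ and
$$|\Pi^B_J(g)-\Pi^B_J(f)|\le(X_J(f)+\epsilon)^{|B|}-X_J(f)^{|B|}\ .$$
\item[(d)] $X_\II\le C\max_{B\ne\emptyset}(P^B)^{1/|B|}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{chen}. For (b), fix the indices $i_m$, $m\in A$. The remaining sum is a product of paraproducts over subintervals of $J$, one for each maximal word in $B\setminus A$. Expanding $g=f+(g-f)$ gives (c). By \eqref{chen},
$$|\Pi^B_{[a,b)}|\le P^B+\sum_{B'\ne\emptyset}P^{B'}|\Pi^{B''}_{[a,b)}|\ ,$$
and (d) follows by induction on $|B|$.
\end{proof}

\subsection{Majorants}
Let $\M$ be the Hardy-Littlewood maximal operator and $\M_\rho h=(\M|h|^\rho)^{1/\rho}$. We use the Fefferman-Stein inequality \cite{FS},
\begin{equation}\label{FS}
\|(\M_\rho h_i)\|_{p,r}\le C\|(h_i)\|_{p,r}\qquad(0<\rho<p,r<\infty)\ ,
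\end{equation}
and Peetre's inequality \cite[Sections 1.3 and 1.4]{Tr}: if $h$ is bounded and $\widehat h$ is supported in $\{|\xi|\le2^{i+N}\}$, then $|h(y)|\le C(1+2^i|x-y|)^{d/\rho}\M_\rho h(x)$ for every $\rho>0$.

\begin{lemma}\label{major}
Let $f$ be a Littlewood-Paley family and $0<p,r<\infty$. We can write $f_i=\sum_{Q\in\D_i}f_Q$, where $f_Q$ vanishes outside $3Q$, has integral zero, and satisfies
$$|f_Q|\le\alpha_Q\ ,\qquad|f_Q(x)-f_Q(y)|\le2^{i-j}\alpha_Q$$
whenever $x,y$ lie in a common cube of $\D_j$ with $j\ge i$. Moreover the majorant $u_i=\sum_{Q\in\D_i}\alpha_Q1_{3Q}$ satisfies $\|u\|_{p,r}\le C\|f\|_{p,r}$.
\end{lemma}

\begin{proof}
Fix $\rho<\min(p,r)$ and take $\alpha_Q=C\inf_{3Q}\M_\rho f_i$. The last claim then follows from \eqref{FS}. In the discrete case let $f_Q=f_i1_Q$. In the continuous case write $f_i=\operatorname{div}G_i$ with $G_i=\nabla\Delta^{-1}f_i$, and let $f_Q=\operatorname{div}(\varphi_QG_i)$ for a standard smooth partition of unity with $\varphi_Q$ supported in $3Q$. The functions $2^iG_i$, $\nabla G_i$ and $2^{-i}\nabla^2G_i$ are convolutions of $f_i$ with $L^1$ normalized dilates of fixed Schwartz functions. By Peetre's inequality they are bounded on $3Q$ by $C\inf_{3Q}\M_\rho f_i$, which gives the bounds for $f_Q$.
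\end{proof}

For any sequence decomposed in this way, $u_i$ is $\F_i$ measurable, $|f_i|\le u_i$, and
\begin{align}
|f_i(x)-f_i(y)|&\le2^{i-j}u_i(x)&&(j\ge i,\ x,y\text{ in a common cube of }\D_j)\ ,\label{smooth}\\
|\E_jf_i|&\le C2^{(j-i)/3}\M_{3/2}u_i&&(j\le i)\ .\label{cancel}
\end{align}
To see \eqref{cancel}, let $Q'\in\D_j$. Only those $f_Q$ for which $3Q$ meets both $Q'$ and its complement contribute to $\int_{Q'}f_i$. So this integral is at most the integral of $u_i$ over a boundary layer of measure $C2^{j-i}|Q'|$, and H\"older's inequality applies.

We fix such a decomposition for each $f^m$, with exponents $p_m,r_m$, and give $\lambda f^m$ the majorant $\lambda u^m$.

\subsection{Controls}
For one of our sequences $f$ define
$$\omega_r(f)_i=\begin{cases}u_i^r&\text{in the setting (LP)},\\ |f_i|^r+\E_{i-1}\min(|f_i|^r,|f_i|)&\text{in the setting (Ma)},\end{cases}$$
and $\omega_r(f;I)=\sum_{i\in I}\omega_r(f)_i$. Then $\omega_r(f)_i$ is $\F_i$ measurable and at least $|f_i|^r$. Also $\omega_r(\lambda f)$ is nondecreasing in $\lambda>0$, and $\omega_2(\lambda f)\le\lambda^2\omega_2(f)$ for $\lambda\ge1$.

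\begin{lemma}\label{control}
Let $(f,q,r)=(f^m,p_m,r_m)$ for some $m$.
\begin{itemize}
\item[(a)] If $\omega_r(f)_i\le\delta\le1$, then $\omega_2(\delta^{-1/r}f)_i\le\delta^{-1}\omega_r(f)_i$.
\item[(b)] If $m=\mu$, then $\sum_\delta\delta\,\omega_2(\delta^{-1/r}f)_i\le C\omega_r(f)_i$, where $\delta$ runs over the powers of two with $\omega_r(f)_i\le\delta\le1$.
\item[(c)] For each $\eta>0$,
$$\sum_{k\in\Z}2^k|\{\omega_r(2^{-k/q}f;\II)>\eta\}|\le C_\eta\|f\|_{q,r}^q\ .$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $y\ge0$ and $v=\delta^{-1/r}y$. If $y^r\le\delta$, then $v^2\le\delta^{-1}y^r$. If $r\ge1$ and $\delta\le1$, then $\min(v^2,v)\le\min(v^r,v)\le\delta^{-1}\min(y^r,y)$. This proves (a). Part (b) follows from the geometric sums
$$\sum_{\delta\ge y^r}\delta v^2\le Cy^r\quad(r<2)\ ,\qquad\sum_{\delta\le1}\delta\min(v^2,v)\le C\min(y^r,y)\quad(1<r<2)\ .$$

In the setting (LP), part (c) is the bound for $\|u\|_{q,r}$. In the setting (Ma) we split as in Davis' decomposition, and use the dual Doob inequality $\|\sum\E_{i-1}\zeta_i\|_s\le C_s\|\sum\zeta_i\|_s$ for $\zeta_i\ge0$ and $1\le s<\infty$; see \cite{Bu} for both. Let $S_i=(\sum_{j\le i}|f_j|^r)^{1/r}$, $S=\max_iS_i$, and
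$$D=\sum_i\E_{i-1}\big(|f_i|1_{\{|f_i|>S_{i-1}\}}\big)\ .$$
If $|f_i|>S_{i-1}$, then $|f_i|\le4(S_i-S_{i-1})$. Hence $\|D\|_q\le C\|S\|_q$. For $\lambda>0$ let $\zeta_i=|f_i/\lambda|^r1_{\{|f_i|\le S_{i-1}\le\lambda\}}$, so that $\sum\zeta_i\le2\min(1,S/\lambda)^r$. Where $S\le\lambda$ we have
$$\omega_r(f/\lambda;\II)\le(S/\lambda)^r+D/\lambda+\sum_i\E_{i-1}\zeta_i\ .$$
By Chebyshev's inequality and the dual Doob inequality with $s=q+1$,
$$|\{\omega_r(f/\lambda;\II)>\eta\}|\le|\{S+D>c_\eta\lambda\}|+C_\eta\int\min(1,S/\lambda)^{r(q+1)}\ .$$
Take $\lambda=2^{k/q}$, multiply by $2^k$ and sum.
\end{proof}

\section{$L^2$ theory and a Gaussian estimate}\label{gauss}

An \emph{adapted interval} is a map $x\mapsto J(x)$ into the subintervals of $\II$, the empty one included, such that $\{x:i\in J(x)\}\in\F_i$ for all $i$. We write $\Omega_J=\{J\ne\emptyset\}$ and consider only the case $|\Omega_J|<\infty$. Suppose that $a$ is a stopping time with $a\le i$ for all $i\in J$, and that $E\in\F_a$. Then the \emph{restriction} of $J$ to $E$, defined to be empty off $E$, is again adapted.

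\begin{proposition}\label{gaussian}
If $J$ is adapted and $\omega_2(f^m;J)\le1$ for all $m$, then
$$\int_{\Omega_J}\exp(cX_J^2)\le C|\Omega_J|\ .$$
\end{proposition}

For $M=1$ this is an inequality of the type of Chang, Wilson and Wolff \cite{CWW}. We first prove, under the same hypotheses, that
\begin{equation}\label{L2}
\int X_J^2\le C|\Omega_J|\ .
\end{equation}

\subsection{Martingales}
Let $a=\min J$, with $a=\infty$ off $\Omega_J$. Define
$$g_i^m=f_i^m1_{\{|f_i^m|\le1\}}-\E_{i-1}\big(f_i^m1_{\{|f_i^m|\le1\}}\big)$$
if $i>a$ and $\sum_{a<j\le i}\E_{j-1}\min(|f_j^m|^2,|f_j^m|)\le1$, and $g_i^m=0$ otherwise. The condition is $\F_{i-1}$ measurable, so the $g^m_i$ are martingale differences, and $\sum_i\E_{i-1}|g^m_i|^2\le1_{\Omega_J}$. Orthogonality, Doob's inequality and induction on $|B|$ give $\int P^B(g)^2\le4^{|B|}|\Omega_J|$ for nonempty $B$.

For $i\in J$ we have $|f_i^m|\le1$. If moreover $i>a$, then $f^m_i-g^m_i=-\E_{i-1}(f^m_i1_{\{|f^m_i|>1\}})$. Hence $\sum_{i\in J}|f_i^m-g_i^m|\le2$, and \eqref{L2} follows from Lemma~\ref{algebra}(c) and (d).

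\subsection{Littlewood-Paley families}
We begin with a maximal estimate.

\begin{lemma}\label{maximal}
Let $f^1,\dots,f^M$ be any sequences decomposed as in Lemma~\ref{major}, and let $U=(\sum_{m,i}(u_i^m)^2)^{1/2}$ and $q=2M$. Then $\|X_\II\|_q\le C\|U\|_q$.
\end{lemma}

\begin{proof}
By Lemma~\ref{algebra}(d) it suffices to show $\|P^B\|_{q/l}\le C\|U\|_q^l$ for words of length $l\ge1$. We induct on $l$. Let $f$ be the last sequence of $B$ and $B'$ the rest of the word. Let $W$ be the sum of $U$ and the quantity $X_\II$ formed from the sequences of $B'$ only. By induction $\|W\|_q\le C\|U\|_q$. We claim that $\pi_j=\Pi^{B'}_{<j}$ satisfies, pointwise,
\begin{equation}\label{pi}
\sup_j|\pi_j|+\|(\pi_{j+1}-\pi_j)\|_{\ell^2}+\|(\pi_j-\E_j\pi_j)\|_{\ell^2}\le CW^{l-1}\ .
\end{equation}
This is trivial for $l=1$, and for $l\ge2$ the first two terms are bounded directly from the definitions. For the third let $v_j=\max_m\sum_{i<j}2^{i-j}u^m_i$, so that $\|v\|_{\ell^2}\le CU$. By \eqref{smooth} and Lemma~\ref{algebra}(c), $|\pi_j(y)-\pi_j(x)|\le Cv_j(x)W(x)^{l-2}$ for $x,y$ in a common cube of $\D_j$. This proves \eqref{pi}.

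Next we write $f$ as a martingale difference sequence plus a telescoping term. This is Gordin's device \cite{G}, and the comparison with the dyadic martingale is in the spirit of \cite{JSW,DMT}. With $F=\sum f_i$ let
$$\Delta_j=\E_{j+1}F-\E_jF\ ,\qquad e_j=\sum_{i<j}(f_i-\E_jf_i)-\sum_{i\ge j}\E_jf_i\ .$$
Then $f_j=\Delta_j+e_{j+1}-e_j$. By \eqref{smooth} and \eqref{cancel}, $|e_j|\le C\sum_i2^{-|i-j|/3}\M_{3/2}u_i$. So \eqref{FS} gives $\|e\|_{q,2}+\|\Delta\|_{q,2}\le C\|U\|_q$. Now, with $j$ running in $\II$,
$$\Pi^B_{<b}=\sum_{j<b}(\E_j\pi_j)\Delta_j+\sum_{j<b}(\pi_j-\E_j\pi_j)\Delta_j+\sum_{j<b}\pi_j(e_{j+1}-e_j)\ .$$
The first sum is a martingale in $b$. By \eqref{pi} its square function is at most
$$CW^{l-1}(\|\Delta\|_{\ell^2}+\|e\|_{\ell^2})\ .$$
The same quantity bounds the second sum and, after summation by parts, the third. The Burkholder-Gundy maximal inequality \cite{Bu} in $L^{q/l}$ and H\"older's inequality complete the induction.
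\end{proof}

To prove \eqref{L2}, let $g^m_i$ be the sum of those $f^m_Q$, $Q\in\D_i$, for which $3Q$ meets $\{i\in J\}$. Then $g_i^m(x)=f_i^m(x)$ for $i\in J(x)$. Each such $3Q$ contains a cube of $\D_i$ on which $u^m_i1_{\{i\in J\}}\ge\alpha_Q$. Hence the majorant of $g_i^m$ is at most $C\M(u_i^m1_{\{i\in J\}})$. Lemma~\ref{maximal} and \eqref{FS} give $\int X_J^{2M}\le C|\Omega_J|$, which implies \eqref{L2}.

\subsection{Proof of Proposition \ref{gaussian}}
We use a John-Nirenberg argument on many short intervals; compare L\^e \cite{Le}. It requires an adapted version of $X$. In the setting (Ma) let $\tilde X_I=X_I$. In the setting (LP), for $I=[a,b]$, let $\tilde X_I(x)$ be the value of $X_I$ at the center of the cube of $\D_b$ containing $x$. In both cases $\tilde X_{[a,b]}$ is $\F_b$ measurable, and by \eqref{smooth} and Lemma~\ref{algebra}(c),
\begin{equation}\label{tilde}
|X_I-\tilde X_I|\le2\max_m\omega_2(f^m;I)^{1/2}\ .
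\end{equation}

Write $h(I)=\sum_m\omega_2(f^m;I)$, so that $h(J)\le M$. Fix an integer $n\ge1$, put $\sigma=n^{-1/2}$, and let $K$ be a large constant. Let $a_0=\min J$, and let $a_{j+1}$ be the least $b\in J$ with $b>a_j$ and
$$h((a_j,b])>\sigma^2\qquad\text{or}\qquad\tilde X_{(a_j,b]}>(K+2)\sigma\ .$$
If there is no such $b$ let $a_{j+1}=\infty$. These are stopping times. Call a finite $a_{j+1}$ \emph{early} if the first condition fails at $b=a_{j+1}$. This event lies in $\F_{a_{j+1}}$. At most $Mn$ of the finite times $a_1,a_2,\dots$ are not early.

If $a_{j+1}$ is early, then $X_{J_j}>K\sigma$ by \eqref{tilde}, where
$$J_j=\{i\in J:\ i>a_j,\ h((a_j,i])\le\sigma^2\}\ .$$
Apply \eqref{L2} to the data $f/\sigma$ and the restrictions of $J_j$ to sets in $\F_{a_j}$. For large $K$ this shows that $a_{j+1}$ is early with conditional probability at most $1/8$ given $\F_{a_j}$. If $a_{2Mn}$ is finite, then at least $Mn$ of $a_1,\dots,a_{2Mn}$ are early. Therefore
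$$|\{a_{2Mn}<\infty\}|\le2^{2Mn}8^{-Mn}|\Omega_J|\le2^{-n}|\Omega_J|\ .$$
Off this set, $J$ consists of at most $2Mn$ points $a_j$ and at most $2Mn$ gaps. On each gap $X\le(K+4)\sigma$ by \eqref{tilde}, while $X_{\{a_j\}}\le h(\{a_j\})^{1/2}$. Lemma~\ref{algebra}(a) and the Cauchy-Schwarz inequality give $X_J\le C\sqrt n$. As $n$ is arbitrary, the proposition follows. \qed

\section{The local case of Theorem \ref{main}(i)}\label{local}

Let $V(J)$ be defined like $V_\Lambda$, using only subintervals of $J$. From now on $h(I)=\sum_m\omega_{r_m}(f^m;I)$.

\begin{proposition}\label{localprop}
If $J$ is adapted and $h(J)\le1/2$, then for every $0<q<\infty$
$$\int_{\Omega_J}(X_J+V(J))^q\le C_q|\Omega_J|\ .$$
\end{proposition}

The bound for $X_J$ follows from Proposition~\ref{gaussian} and Lemma~\ref{control}(a) with $\delta=1$. The rest of the section deals with $V(J)$.

\subsection{Covering by adapted intervals}
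Let $H_i=h(\{j\in J:j\le i\})$. For powers of two $\delta\le1$ and integers $0\le l\le1/\delta$ define the adapted intervals
$$J_{\delta,l}=\{i\in J:\ l\delta/2\le H_{i-1},\ H_i\le(l+2)\delta/2\}\ .$$
Then $h(J_{\delta,l})\le\delta$, and for fixed $\delta$ each $i$ lies in at most three of them. To an interval $I\subset J$ with $h(I)>0$ we \emph{assign} the pair $(\delta,l)$ with $\delta/4<h(I)\le\delta/2$ and $l=\lfloor2H_{\min I-1}/\delta\rfloor$. Then $I\subset J_{\delta,l}$. In a disjoint collection, at most four intervals are assigned the same pair.

On $J_{\delta,l}$ we use the rescaled data $\tilde f^m=\delta^{-1/r_m}f^m$. We have $\Pi_I(f)=\delta^{1/t}\Pi_I(\tilde f)$. By Lemma~\ref{control}(a), Proposition~\ref{gaussian} applies to $\tilde f$ on $J_{\delta,l}$. Write $X_{\delta,l}=X_{J_{\delta,l}}(\tilde f)$.

\begin{lemma}\label{lln}
For some constant $\gamma>0$, the function $G=\sup_\delta\delta\sum_l\exp(\gamma X_{\delta,l}^2)$ satisfies $\int_{\Omega_J}G\le C|\Omega_J|$.
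\end{lemma}

\begin{proof}
Fix $\delta$ and consider the stopping times $\tau_l=\min\{i\in J:H_i\ge l\delta/2\}$, with $\min\emptyset=\infty$. We work on the set $\Omega_J\in\F_{\tau_0}$. Since $J_{\delta,l}\subset[\tau_l,\tau_{l+3})$, the function
$$\xi_l=\exp\big(2\gamma\tilde X_{J_{\delta,l}}(\tilde f)^2\big)$$
is $\F_{\tau_{l+3}}$ measurable. By \eqref{tilde} it dominates $c\exp(\gamma X_{\delta,l}^2)$. For small $\gamma$, \eqref{tilde} and Proposition~\ref{gaussian}, applied to restrictions of $J_{\delta,l}$, give $\E(\xi_l^2|\F_{\tau_l})\le C$. The functions $\xi_l-\E(\xi_l|\F_{\tau_l})$ are orthogonal when their indices differ by at least three. Hence $\delta\sum_l\xi_l\le C+\rho_\delta$ with $\int_{\Omega_J}\rho_\delta^2\le C\delta|\Omega_J|$. Finally $G\le C+C\sum_\delta|\rho_\delta|$.
\end{proof}

\subsection{The families after the index $\mu$}
The next lemma shows that only $\kappa$ powers of $X_{\delta,l}$ occur. The remaining factor is summable over all scales.

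\begin{lemma}\label{factor}
There are functions $Y_{\delta,l}\ge0$ such that
\begin{equation}\label{fact}
|\Pi_I(f)|\le\delta^{1/t}(1+X_{\delta,l})^\kappa(1+Y_{\delta,l})\qquad(I\subset J_{\delta,l})
\end{equation}
and $\sum_{\delta,l}\delta\int Y_{\delta,l}^q\le C_q|\Omega_J|$ for every $2<q<\infty$.
\end{lemma}

\begin{proof}
Fix $(\delta,l)$. All paraproducts below are formed from $\tilde f$. If $m<\mu$ and $r_m\ne2$, then $r_m=1$ and $\sum_{i\in J_{\delta,l}}|\tilde f^m_i|\le1$. So Lemma~\ref{algebra}(b) gives
\begin{equation}\label{initial}
|\Pi^B_I|\le(1+X_{\delta,l})^\kappa\qquad(B\subset\{1,\dots,\mu-1\},\ I\subset J_{\delta,l})\ .
\end{equation}
If $\mu=M+1$ we can take $Y_{\delta,l}=0$.

Otherwise let $S_i^2=\omega_2(\tilde f^\mu;\{j\in J_{\delta,l}:j\le i\})$ and $S=\max_iS_i\le1$. For $k\ge0$ consider the adapted intervals
$$A_k=\{i\in J_{\delta,l}:2^{-k-1}<S_i\le2^{-k}\}\ ,\qquad A_k^+=\{i\in J_{\delta,l}:2^{-k-1}<S_i\}\ .$$
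Both are empty outside the set $O_k=\{S>2^{-k-1}\}$. Every $i\in J_{\delta,l}$ with $\tilde f^\mu_i\ne0$ lies in exactly one $A_k$. Let $X_k'$ be $X_{A_k}$ for the data $\tilde f$ with $\tilde f^\mu$ replaced by $2^k\tilde f^\mu$, and let $X''_k=X_{A_k^+}(\tilde f)$. Proposition~\ref{gaussian} applies to both.

Let $I\subset J_{\delta,l}$ meet $A_k$. Put $I''=I\cap A_k$, and let $I'$ and $I'''$ be the parts of $I$ before and after $I''$. The terms of $\Pi_I$ with $i_\mu\in A_k$ add up to
$$\sum\Pi^{B'}_{I'}\Pi^{B''}_{I''}\Pi^{B'''}_{I'''}\ ,$$
summed over the splittings of $\{1,\dots,M\}$ into three consecutive words with $\mu\in B''$. The first factor is bounded by \eqref{initial}, and the second by $2^{-k}(X_k')^{|B''|}$. The third is bounded by $(X_k'')^{|B'''|}$, because $I'''\subset A^+_k$. Thus \eqref{fact} holds with
$$Y_{\delta,l}=M^2\sum_{k\ge0}2^{-k}(1+X_k'+X_k'')^M1_{O_k}\ .$$
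Since $|O_k|\le4^{k+1}\int S^2$, for $q>2$ we get
$$\|Y_{\delta,l}\|_q\le C\sum_k2^{-k}|O_k|^{1/q}\le C\Big(\int S^2\Big)^{1/q}\ .$$
An index $i$ can lie in $J_{\delta,l}$ only if $\omega_{r_\mu}(f^\mu)_i\le\delta$. So by the bounded overlap and Lemma~\ref{control}(b),
$$\sum_{\delta,l}\delta\,\omega_2(\delta^{-1/r_\mu}f^\mu;J_{\delta,l})\le Ch(J)\le C1_{\Omega_J}\ .$$
Integrating this bound for $\sum_{\delta,l}\delta S^2$ proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{localprop}}
Fix $q\ge\max(1,2/t)$ and put
$$R=C_1\Big(1+G+\sum_{\delta,l}\delta Y_{\delta,l}^{2tq}\Big)^{1/q}$$
with a large constant $C_1$. By the two lemmas $\int_{\Omega_J}R^q\le C|\Omega_J|$. As $q$ may be arbitrarily large, it suffices to show $V(J)^t\le CR$ pointwise on $\Omega_J$.

Fix a point and disjoint intervals $I_\nu\subset J$, numbered so that the values $y_\nu=|\Pi_{I_\nu}|$ are nonincreasing. We may assume that they are positive. Let $\delta_\nu,X_\nu,Y_\nu$ be the values of $\delta,X_{\delta,l},Y_{\delta,l}$ for the pair assigned to $I_\nu$, and let $w_\nu=\delta_\nu(1+Y_\nu)^{2t}$. We have $\sum\delta_\nu\le4h(J)\le2$, and each pair is used at most four times. So H\"older's inequality gives, for large $C_1$,
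\begin{equation}\label{budget}
\sum_\nu w_\nu\le R\ ,\qquad\sum_{\nu:\,\delta_\nu=\delta}\delta\exp(\gamma X_\nu^2/q)\le R\quad\text{for each }\delta\ .
\end{equation}
By \eqref{fact},
\begin{equation}\label{ynu}
y_\nu^t\le(\delta_\nu w_\nu)^{1/2}(1+X_\nu)^{\kappa t}\ .
\end{equation}

Let $j\ge0$ with $z_j>0$. Consider the $n\ge2^{j-1}$ indices $\nu$ in $(2^{j-1},2^j]$. Let $b_j$ be the sum of their weights $w_\nu$, and put $\theta=2b_j/n$. At least $n/2$ of them have $\delta_\nu\le w_\nu\le\theta$. By \eqref{budget}, the sum of $\delta_\nu^2\exp(\gamma X_\nu^2/q)$ over these is at most $2\theta R$. So one of them satisfies
$$\delta_\nu^2\exp(\gamma X_\nu^2/q)\le\frac{4\theta R}n=\frac{2\theta^2R}{b_j}\ ,$$
and hence $X_\nu^2\le C\log(2R/b_j)+C\log(\theta/\delta_\nu)$. Insert this in \eqref{ynu}. The factor $(\delta_\nu/\theta)^{1/2}$ absorbs the second logarithm, and we obtain
$$z_j^t\le2ny_\nu^t\le Cb_j\big(\log(2R/b_j)\big)^{\kappa t/2}\ .$$
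Suppose $z_j$ is the $k$-th term of the rearrangement $z^*$. If $b_j\ge Rk^{-4}$, then $z_j^tL(k)^{-\kappa t}\le Cb_j$. Otherwise $z_j^t\le C(b_jR)^{1/2}\le CRk^{-2}$. Since $\sum b_j\le R$, we conclude that $\Lambda(y)^t\le CR$. \qed

\section{Completion of the proof of Theorem \ref{main}(i)}\label{global}

First we note that $\Lambda$ is a quasi-norm. Indeed, $\Lambda(y)^t$ is the maximum of $\sum_jz_j^tL(\pi(j))^{-\kappa t}$ over all injections $\pi$ into the positive integers, so it is subadditive as a function of $(z_j^t)$. Moreover $z_j(y+y')\le2^{1/t}(z_{j-1}(y)+z_{j-1}(y'))$ for $j\ge1$, and $z_0$ is subadditive. By the Aoki-Rolewicz theorem there is $\rho>0$ with
\begin{equation}\label{AR}
\Lambda\Big(\sum_ky^{(k)}\Big)^\rho\le C\sum_k\Lambda(y^{(k)})^\rho\ .
\end{equation}

By homogeneity assume $\|f^m\|_{p_m,r_m}=1$ for all $m$. We decompose as in the atomic decomposition of martingale Hardy spaces, with one sequence of stopping times for all families. For $k\in\Z$ let
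$$H^k_i=\sum_m\sum_{j\le i}\omega_{r_m}(2^{-k/p_m}f^m)_j\ ,$$
which is nondecreasing in $i$ and nonincreasing in $k$. Define
$$J_k=\{i\in\II:\ H^k_i\le1/2<H_i^{k-1}\}\ ,\qquad E_k=\{\max_iH_i^{k-1}>1/2\}\ .$$
The $J_k$ are adapted intervals with $\Omega_{J_k}\subset E_k$, and the sets $E_k$ decrease. By Lemma~\ref{control}(c),
\begin{equation}\label{Ek}
\sum_k2^k|E_k|\le C\ .
\end{equation}

At a point outside $\bigcup E_k$ all $f^m_i$ vanish. At almost every other point $K=\max\{k:x\in E_k\}$ is finite. There $\II$ consists of an initial segment on which all $f^m_i$ vanish, followed by the intervals $J_k$, $k\le K$, in increasing order. We may discard the initial segment.

On $E_k$ let $Z_k=1+X_{J_k}+V(J_k)$, formed from the data $2^{-k/p_m}f^m$. Proposition~\ref{localprop} gives $\int_{E_k}Z_k^q\le C_q|E_k|$. Put
$$\epsilon=\min_m\frac1{2p_m}\ ,\qquad Z=\sup_{k\le K}2^{-\epsilon(K-k)}Z_k\ge1\ .$$
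For $q\ge1/\epsilon$, \eqref{Ek} yields
\begin{equation}\label{Z}
\int_{\bigcup E_k}2^KZ^q\le\sum_k2^k\int_{E_k}Z_k^q\le C\ .
\end{equation}

Now fix a point and a collection of disjoint intervals. Let $y^{(k)}$ list the values $\Pi_I$ for those intervals whose right endpoint lies in $J_k$. All but at most one of these intervals are contained in $J_k$, and the values on those contained in $J_k$ have $\Lambda$ norm at most $2^{k/p}Z_k$. For the remaining interval $I$, repeated use of \eqref{chen} gives
$$|\Pi_I|\le\prod_m\sum_{k'\le k}2^{k'/p_m}Z_{k'}\le C2^{k/p}2^{M\epsilon(K-k)}Z^M\ .$$
Since $M\epsilon\le1/(2p)$, it follows that
$$\Lambda(y^{(k)})\le C2^{K/p}2^{-(K-k)/(2p)}Z^M\ .$$
By \eqref{AR} we get $V_\Lambda^p\le C2^KZ^{Mp}$. Estimate \eqref{Z} with $q\ge\max(Mp,1/\epsilon)$ finishes the proof. \qed

\section{Proof of Theorem \ref{main}(ii)}\label{converse}

We first work with independent variables $\theta_1,\theta_2,\dots$, uniformly distributed on the circle $[0,1)$. Let $\varepsilon=1_{[0,1/2)}-1_{[1/2,1)}$. Set $\chi_m(\theta)=\sin2\pi\theta$ if $f^m$ is to be a continuous family. Set $\chi_m=1$ if we are in the setting (Ma), $m<\mu$ and $r_m=1$. In all other cases set $\chi_m=\varepsilon$. A \emph{model} is a finite array
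$$f^m_i=a^m_i(\theta_1,\dots,\theta_{i-1})\chi_m(\theta_i)$$
with bounded measurable $a_i^m\ge0$. Its \emph{cost} is the supremum of $\max_m\sum_i(a^m_i)^{r_m}$.

\subsection{One interval}

\begin{lemma}\label{tilt}
Let $\ell\ge M$ and $1\le s\le\sqrt\ell$, and let
$$P=\sum_{1\le j_1<\dots<j_{\mu-1}\le\ell}\ \prod_{m<\mu}\chi_m(\theta_{j_m})\ ,$$
with $P=1$ if $\mu=1$. With probability at least $ce^{-s^2}$,
\begin{equation}\label{large}
|P|>c_0s^\kappa\prod_{m<\mu}\ell^{1/r_m}\ .
\end{equation}
\end{lemma}

\begin{proof}
Put $n=\mu-1$ and $\beta=s/\sqrt\ell$. The right side of \eqref{large} equals $c_0\beta^\kappa\ell^n$. Change the measure by the density $\prod_{j\le\ell}(1+\beta\varepsilon(\theta_j))$. The variables remain independent. Exactly $\kappa$ of the $\chi_m$ with $m<\mu$ are not constant, and each of these now has mean $\beta$ or $2\beta/\pi$. So the new mean of $P$ is at least $c\beta^\kappa\ell^n$.

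At most $C\ell^{2n-i}$ pairs of tuples share exactly $i$ indices, and each such pair contributes at most $\beta^{2\kappa-2i}$ to the new mean of $P^2$. Since $\beta^2\ell\ge1$, that mean is at most $C\beta^{2\kappa}\ell^{2n}$. By the Paley-Zygmund inequality, \eqref{large} has probability at least $c$ under the new measure if $c_0$ is small. The square of the density has integral $(1+\beta^2)^\ell\le e^{s^2}$, and the lemma follows from the Cauchy-Schwarz inequality.
\end{proof}

\subsection{Many scales}

\begin{lemma}\label{round}
Let $A$ be a set of $k\ge1$ integers and $\alpha\ge\max_{n\in A}2^n$. There is a model of cost at most $C\alpha L(k)^{-\kappa t}$ for which, with probability at least $c$, there are disjoint intervals $I_\nu$ and integers $n_\nu\in A$ with
$$|\Pi_{I_\nu}|^t>2^{n_\nu}\ ,\qquad\sum_\nu2^{n_\nu}\ge c\alpha\ .$$
\end{lemma}

\begin{proof}
Let $s=L(k)$. Choose an integer $n_0$ with $2^{n+n_0}\ge\max(M,s^2)$ for all $n\in A$, and a power of two $T$ with $2^{n_0+1}\alpha\le T<2^{n_0+2}\alpha$. We index the model by the pairs $(j,m)$ with $1\le j\le T$ and $0\le m\le M$, in lexicographic order.

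A \emph{candidate} is a dyadic subinterval of $\{1,\dots,T\}$ of length $2^{n+n_0}$ with $n\in A$. A candidate $I$ is \emph{large} if \eqref{large} holds for the variables $\theta_{j,0}$, $j\in I$. This has probability at least $c/k$. For a given $j$, the dyadic siblings of the $k$ candidates containing $j$ are pairwise disjoint, so they are large independently of each other. Hence with probability at least $c$ the point $j$ lies in the parent of a large interval.

Go through the large intervals in order of increasing length. \emph{Select} $I$ if the intervals selected before cover at most half of it. This decision depends only on the $\theta_{j,0}$ with $j\in I$. The newly covered parts are disjoint, so the selected intervals have total length at most $2T$. Their union covers at least half of every large interval, and so at least a quarter of its parent. Considering maximal parents, we see that the expected size of the union is at least $cT$.

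Let $\ell_j$ be the length of the longest selected interval with right endpoint $j$, or $0$ if there is none. Define
$$a^m_{j,0}=1\quad(m<\mu)\ ,\qquad a^m_{j,m}=\ell_j^{1/r_m}\quad(m\ge\mu)\ ,$$
and let all other coefficients vanish. This is a model of cost at most $2T$.

Condition on all $\theta_{j,0}$. Let $I$ be a maximal selected interval and $j$ its right endpoint, so that $\ell_j=|I|$. Put $\hat I=I\times\{0,\dots,M\}$ and $P_m=\Pi^{\{1,\dots,m\}}_{\hat I}$. Then $P_{\mu-1}$ satisfies \eqref{large} with $\ell=|I|$. For $m\ge\mu$ we have
$$P_m=P_m'+P_{m-1}|I|^{1/r_m}\chi_m(\theta_{j,m})\ ,$$
where $P'_m$ and $P_{m-1}$ depend only on variables preceding $\theta_{j,m}$. Given those variables, with probability at least $1/3$ the two terms do not have opposite signs and $|\chi_m(\theta_{j,m})|\ge1/2$. So with conditional probability at least $3^{-M}$,
\begin{equation}\label{win}
|\Pi_{\hat I}|^t>c_1s^{\kappa t}|I|\ .
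\end{equation}
The total length of the maximal selected intervals satisfying \eqref{win} is at most $T$ and has expectation at least $cT$. It is therefore at least $c'T$ with probability at least $c'$.

Finally multiply $a^m$ by $\lambda^{1/r_m}$, where $\lambda=(c_1s^{\kappa t}2^{n_0})^{-1}$. This multiplies both the cost and $|\Pi_{\hat I}|^t$ by $\lambda$, and the lemma follows.
\end{proof}

\subsection{A prescribed sequence}

\begin{proposition}\label{model}
For every finite sequence $y$ with nonzero entries there is a model of cost at most $C\Lambda(y)^t$ for which, with probability at least $1/2$, there are disjoint intervals with $|\Pi_{I_\nu}|>|y_\nu|$ for all $\nu$.
\end{proposition}

\begin{proof}
For each $j$ with $z_j>0$ define the integer $n(j)$ by $2^{n(j)-1}<(y^*_{2^j})^t\le2^{n(j)}$. It suffices to find, for every such $j$, a number $2^j$ of intervals with $|\Pi_I|^t>2^{n(j)}$, all of them disjoint. For $g\ge0$, group together those $j$ for which $z_j$ has rank in $[2^g,2^{g+1})$ in the rearrangement $z^*$. We treat the groups one after another.

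Fix a group and let $\alpha=4(z^*_{2^g})^t$. The \emph{demand} $D_n$ is initially the sum of $2^j$ over the $j$ in the group with $n(j)=n$. At most $2^g$ demands are nonzero. Comparing the sum with its largest term shows that $2^nD_n\le\alpha$.

We proceed in rounds. Let $A=\{n:D_n>0\}$ and $k=\#A$. Append a copy of the model of Lemma~\ref{round} in fresh variables, and \emph{charge} the round with the bound $C\alpha L(k)^{-\kappa t}$ for its cost. If the event in that lemma occurs, lower each $D_n$ by the number of intervals obtained with $n_\nu=n$, stopping at zero. Repeat until $A$ is empty.

The quantity
$$\Gamma=\sum_{n\in A}(1+2^nD_n/\alpha)$$
lies in $[k,2k]$ and never increases. In a successful round it drops by at least $c$: either some $n$ leaves $A$, or the full sum $\sum2^{n_\nu}/\alpha$ is subtracted. Each round is successful with conditional probability at least $c$. Hence for each integer $1\le k'\le2^{g+1}$, the expected number of rounds that start with $\Gamma\in(k'-1,k']$ is at most $C$. Each of these is charged at most $C\alpha L(k')^{-\kappa t}$. The expected total charge for all groups is thus at most
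$$C\sum_g(z^*_{2^g})^t\sum_{k'\le2^{g+1}}L(k')^{-\kappa t}\le C\sum_g2^g(z^*_{2^g})^tL(2^g)^{-\kappa t}\le C_2\Lambda(y)^t\ .$$

Abandon the procedure before any round that would raise the total charge above $2C_2\Lambda(y)^t$. By Markov's inequality it is completed with probability at least $1/2$. There are only finitely many possible states, and each has a positive charge. So the number of rounds is now bounded, and we have a model.
\end{proof}

\subsection{Transfer to the two settings}
We may assume that the entries of $y$ are nonzero. Take the model of Proposition~\ref{model} and let $\Theta=C\Lambda(y)^t$ be the bound for its cost. Then $\prod_m\Theta^{1/r_m}=C^{1/t}\Lambda(y)$, so it suffices to produce data with $\|f^m\|_{p_m,r_m}\le C\Theta^{1/r_m}$.

In the setting (Ma), the sequences with $\chi_m=\varepsilon$ are already martingale differences. For those with $\chi_m=1$, take further independent uniform variables $U^m_i$, revealed at time $i$. Let $\xi^m_i$ be the indicator of $\{U^m_i<a^m_i/(2M\Theta)\}$, and replace $f^m_i$ by
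$$(a^m_i-2M\Theta\xi^m_i)\prod_{j<i}(1-\xi^m_j)\ .$$
These are martingale differences with $\ell^1$ norm at most $(2M+1)\Theta$. Given the $\theta_i$, with probability at least $1/2$ all $\xi^m_i$ vanish, and then the data agree with the model. This proves (ii) for martingales.

In the setting (LP) we use a lacunary substitution, as in Bourgain \cite{B83}. Approximate each $a_i^m$ in $L^q$, $q=\max(1,p_1,\dots,p_M)$, by a trigonometric polynomial if $f^m$ is to be continuous, and by a dyadic step function if it is to be discrete. The existence of the intervals in Proposition~\ref{model} is an open condition on the array $(f^m_i)$. So for a close approximation it holds with probability greater than $1/3$, while $\|f^m\|_{p_m,r_m}\le2\Theta^{1/r_m}$. Up to a null set, the event in question is an open subset of a finite dimensional torus.

Let $\eta_m=1_{[0,1)^d}$ in the discrete case. In the continuous case let $\eta_m$ be a Schwartz function with compact Fourier support and $|\eta_m|\ge1$ on $[0,1]^d$. For a large integer $K$ define the $m$-th family at the index $Ki$ to be
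$$\eta_m(x)\,f^m_i(2^Kx_1,2^{2K}x_1,\dots,2^{iK}x_1)\ ,$$
and let it vanish at all other indices. For large $K$ this is a Littlewood-Paley family of the prescribed type. In the continuous case its frequencies are $(\pm2^{iK},0,\dots,0)+O(2^{(i-1)K})$. In the discrete case the factor in front of $\varepsilon(2^{iK}x_1)$ is constant on the cubes of $\D_{iK}$.

By the Riemann-Lebesgue lemma, the point $(2^{iK}x_1)_i$ becomes equidistributed on the torus as $K\to\infty$, with respect to any integrable density in $x$. Hence the norm of the $m$-th family tends to $\|\eta_m\|_{p_m}\|f^m\|_{p_m,r_m}$. For large $K$ the required intervals exist on a subset of $[0,1)^d$ of measure at least $1/4$. This completes the proof of Theorem~\ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{B83} J. Bourgain, \emph{Some remarks on Banach spaces in which martingale difference sequences are unconditional}, Ark. Mat. 21 (1983), 163--168.

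\bibitem{B89} J. Bourgain, \emph{Pointwise ergodic theorems for arithmetic sets}, Publ. Math. IH\'ES 69 (1989), 5--45.

\bibitem{Bu} D. L. Burkholder, \emph{Distribution function inequalities for martingales}, Ann. Probab. 1 (1973), 19--42.

\bibitem{CWW} S.-Y. A. Chang, J. M. Wilson and T. H. Wolff, \emph{Some weighted norm inequalities concerning the Schr\"odinger operators}, Comment. Math. Helv. 60 (1985), 217--246.

\bibitem{CF} I. Chevyrev and P. K. Friz, \emph{Canonical RDEs and general semimartingales as rough paths}, Ann. Probab. 47 (2019), 420--463.

\bibitem{DMT} Y. Do, C. Muscalu and C. Thiele, \emph{Variational estimates for paraproducts}, Rev. Mat. Iberoam. 28 (2012), 857--878; arXiv:1009.5187.

\bibitem{FS} C. Fefferman and E. M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. 93 (1971), 107--115.

\bibitem{FO} P. Friz and H. Oberhauser, \emph{Isoperimetry and rough path regularity}, arXiv:0711.0163.

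\bibitem{FV} P. Friz and N. Victoir, \emph{The Burkholder-Davis-Gundy inequality for enhanced martingales}, S\'eminaire de Probabilit\'es XLI, Lecture Notes in Math. 1934, Springer, 2008, 421--438.

\bibitem{FZ} P. Friz and P. Zorin-Kranich, \emph{Rough semimartingales and $p$-variation estimates for martingale transforms}, Ann. Probab. 51 (2023), 397--441; arXiv:2008.08897.

\bibitem{G} M. I. Gordin, \emph{The central limit theorem for stationary processes}, Dokl. Akad. Nauk SSSR 188 (1969), 739--741.

\bibitem{JSW} R. L. Jones, A. Seeger and J. Wright, \emph{Strong variational and jump inequalities in harmonic analysis}, Trans. Amer. Math. Soc. 360 (2008), 6711--6742.

\bibitem{KZ} V. Kova\v c and P. Zorin-Kranich, \emph{Variational estimates for martingale paraproducts}, Electron. Commun. Probab. 24 (2019), no. 48, 1--14.

\bibitem{Le} K. L\^e, \emph{Quantitative John--Nirenberg inequality for stochastic processes of bounded mean oscillation}, arXiv:2210.15736.

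\bibitem{Lep} D. L\'epingle, \emph{La variation d'ordre $p$ des semi-martingales}, Z. Wahrsch. Verw. Gebiete 36 (1976), 295--316.

\bibitem{L} T. J. Lyons, \emph{Differential equations driven by rough signals}, Rev. Mat. Iberoam. 14 (1998), 215--310.

\bibitem{PX} G. Pisier and Q. Xu, \emph{The strong $p$-variation of martingales and orthogonal series}, Probab. Theory Related Fields 77 (1988), 497--514.

\bibitem{Q} J. Qian, \emph{The $p$-variation of partial sum processes and the empirical process}, Ann. Probab. 26 (1998), 1370--1383.

\bibitem{T} S. J. Taylor, \emph{Exact asymptotic estimates of Brownian path variation}, Duke Math. J. 39 (1972), 219--241.

\bibitem{Tr} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.

\bibitem{ZK} P. Zorin-Kranich, \emph{Weighted L\'epingle inequality}, Bernoulli 26 (2020), 2311--2318; arXiv:1908.05937.

\end{thebibliography}

\end{document}
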